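\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{introtheorem}{Theorem \ref{main}}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{discussion}[theorem]{Discussion}
\numberwithin{equation}{section}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\rees}{\mathbf{R}}
\newcommand{\graded}{\mathbf{G}}
\newcommand{\rt}{\mathrm{rt}}

\begin{document}

\title[Equations of Rees algebras via the extended Rees algebra]
{The equations of Rees algebras in deviation one via the extended
Rees algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mui\~nos and Planas-Vilanova
on the equations of the Rees algebra of an ideal
$I=(x_1,\ldots,x_s,y)$. Their hypotheses make $x_1t,\ldots,x_st$ a
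regular sequence in $R[It,t^{-1}]$, and the theorem follows by lifting
one alternating matrix. The proof uses no homology and relies on no
outside result.
\end{abstract}

\maketitle

\section{Introduction}

Let $I=(x_1,\ldots,x_s,y)$ be an ideal of a Noetherian local ring
$(R,\fm)$, and put $J=(x_1,\ldots,x_s)$. This note gives a simpler
proof of a theorem of F.~Mui\~nos and F.~Planas-Vilanova, which reads
off the equations of the Rees algebra $\rees(I)=R[It]$ from the chain
of ideals $JI^{n-1}:y^n$.

To state it, map $V=R[X_1,\ldots,X_s,Y]$ onto $\rees(I)$ by the graded
$R$-algebra homomorphism with $\varphi(X_i)=x_it$ and $\varphi(Y)=yt$.
The elements of $Q=\ker\varphi$ are the equations of $\rees(I)$. We
write $Q\langle n\rangle$ for the ideal generated by $Q_1,\ldots,Q_n$,
and $\rt(I)=\min\{n\geq1\mid Q=Q\langle n\rangle\}$ for the relation
type. If $I^{r+1}=JI^r$ for some $r\geq0$, then $J$ is a reduction of
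$I$, and the smallest such $r$ is its reduction number. Finally, $x^*$
denotes the initial form of $x$ in
$\graded(I)=\bigoplus_{n\geq0}I^n/I^{n+1}$. Here is
\cite[Theorem~4.1]{mp}.

\begin{introtheorem}
Let $x_1,\ldots,x_s,y$ minimally generate an ideal $I$ of a Noetherian
local ring $R$, and put $J=(x_1,\ldots,x_s)$. Suppose that the
sequence $x_1,\ldots,x_s$ is regular in $R$ and that
$x_1^*,\ldots,x_{s-1}^*$ is regular in $\graded(I)$. Then
$F\mapsto F(0,\ldots,0,1)$ induces $R$-linear isomorphisms
\[
\left[\frac{Q}{Q\langle n-1\rangle}\right]_n\cong
\frac{JI^{n-1}:y^n}{JI^{n-2}:y^{n-1}}\qquad(n\geq2).
\]
If moreover $J$ is a reduction of $I$ with reduction number $r$, then
$\rt(I)=r+1$ and $Q=(Y^{r+1}-\sum X_iF_i)+Q\langle r\rangle$ for
suitable $F_i\in V_r$.
\end{introtheorem}

In the last case $I$ is equimultiple of deviation one. As explained in
\cite{mp}, the theorem extends a result of W.V.~Vasconcelos
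\cite[Theorem~2.3.3]{vasconcelos} and leads to the presentation of the
fiber cone found by W.~Heinzer and M.-K.~Kim \cite[Theorem~5.6]{hk}.
Relation type and reduction number had been compared under related
hypotheses by S.~Huckaba \cite{huckaba} and N.V.~Trung \cite{trung}.

The proof in \cite{mp} first identifies $[Q/Q\langle n-1\rangle]_n$
with a Koszul homology module of $\rees(I)$, using the theory of
effective relations from \cite{planas}. A long exact sequence and a
further isomorphism map this module onto the quotient of colon ideals.
The kernel vanishes by an induction on a second long exact sequence,
combined with the criterion of P.~Valabrega and G.~Valla \cite{vv}.
The composite map is then computed. The later treatments known to us,
in the thesis of Mui\~nos \cite[Theorem~A]{muinos} and in the paper of
J.~\`Alvarez Montaner and Planas-Vilanova \cite{ap}, also go through
effective relations and Koszul homology.

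The obstacle, noted in \cite[Section~3]{mp}, is that
$x_1t,\ldots,x_st$ is not a regular sequence in $\rees(I)$ when $s>1$.
It does become regular once $t^{-1}$ is adjoined, so that its
relations are given by alternating matrices. For an equation of degree
$n\geq2$ the matrix has entries of degree $n-2\geq0$, and in these
degrees adjoining $t^{-1}$ has added nothing. The matrix therefore
lifts to $V$, which proves the theorem. Effective relations, the exact
sequences and the Valabrega--Valla criterion are no longer needed.

Section~\ref{extended} establishes the regularity of
$x_1t,\ldots,x_st$. Section~\ref{result} deduces the theorem and
traces the ingredients to earlier work. Section~\ref{examples}, which
is not used in the proof, shows that neither regularity hypothesis can
be dropped.

Rings are commutative with unit. We call a sequence $z_1,\ldots,z_m$
regular if each $z_i$ is a non-zero-divisor modulo
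$(z_1,\ldots,z_{i-1})$; whether it generates a proper ideal will not
matter. A matrix $(c_{ij})$ is alternating if $c_{ii}=0$ and
$c_{ji}=-c_{ij}$ for all $i,j$.

\section{A regular sequence in the extended Rees algebra}
\label{extended}

We shall use the following textbook fact twice.

\begin{remark}\label{relations}
If $z_1,\ldots,z_m$ is a regular sequence in a ring and
$\sum a_iz_i=0$, then there is an alternating matrix $(c_{ij})$ with
$a_i=\sum_jc_{ij}z_j$ for all $i$. In particular,
$a_1\in(z_2,\ldots,z_m)$.
\end{remark}

\begin{proof}
By regularity, $a_m=\sum_{j<m}c_{mj}z_j$ for some $c_{mj}$. Thus
$\sum_{i<m}(a_i+c_{mi}z_m)z_i=0$. Apply induction on $m$ to this
relation, and complete the matrix with $c_{im}=-c_{mi}$ and
$c_{mm}=0$.
\end{proof}

Let $A=R[It,t^{-1}]\subseteq R[t,t^{-1}]$ be the extended Rees algebra
of $I$, and put $u=t^{-1}$ and $z_i=x_it$. We have $A_n=I^nt^n$ for
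$n\geq0$ and $A_n=Rt^n$ for $n<0$. Hence $A/uA=\graded(I)$ and
$A[u^{-1}]=R[t,t^{-1}]$.

\begin{lemma}\label{regular}
Let $x_1,\ldots,x_s\in I$ be a regular sequence in $R$. If the classes
of $x_1,\ldots,x_{s-1}$ in $I/I^2$ form a regular sequence in
$\graded(I)$, then $z_1,\ldots,z_s$ is a regular sequence in $A$.
\end{lemma}

\begin{proof}
Fix $1\leq i\leq s$. Since $u$ is a non-zero-divisor,
$A/uA=\graded(I)$ and $i-1\leq s-1$, the sequence
$u,z_1,\ldots,z_{i-1}$ is regular in $A$. By the last assertion of
Remark~\ref{relations}, $u$ is a non-zero-divisor on
$B=A/(z_1,\ldots,z_{i-1})$. So $B$ embeds in
\[
B[u^{-1}]=\bigl(R/(x_1,\ldots,x_{i-1})\bigr)[t,t^{-1}],
\]
and $z_i=x_it$ is a non-zero-divisor in this ring.
\end{proof}

\section{Main result}\label{result}

We keep the notation $V,\varphi,Q$ of the Introduction and $A,z_i$ of
Section~\ref{extended}.

\begin{theorem}[Mui\~nos and Planas-Vilanova]\label{main}
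Let $x_1,\ldots,x_s,y$ minimally generate an ideal $I$ of a Noetherian
local ring $R$, and put $J=(x_1,\ldots,x_s)$. Suppose that the
sequence $x_1,\ldots,x_s$ is regular in $R$ and that
$x_1^*,\ldots,x_{s-1}^*$ is regular in $\graded(I)$. Then
$F\mapsto F(0,\ldots,0,1)$ induces $R$-linear isomorphisms
\begin{equation}\label{iso}
\left[\frac{Q}{Q\langle n-1\rangle}\right]_n\cong
\frac{JI^{n-1}:y^n}{JI^{n-2}:y^{n-1}}\qquad(n\geq2).
\end{equation}
If moreover $J$ is a reduction of $I$ with reduction number $r$, then
$\rt(I)=r+1$ and $Q=(Y^{r+1}-\sum X_iF_i)+Q\langle r\rangle$ for
suitable $F_i\in V_r$.
\end{theorem}

\begin{proof}
Put $\varepsilon(F)=F(0,\ldots,0,1)$ and $C_n=JI^{n-1}:y^n$. A form
$F$ of degree $n\geq1$ is $\varepsilon(F)Y^n$ plus an element of
$\sum X_iV_{n-1}$, and $\varphi(\sum X_iV_{n-1})=JI^{n-1}t^n$. Hence
$\varepsilon(Q_n)=C_n$. For $n\geq2$, then, $\varepsilon$ induces a
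surjection
\[
[Q/Q\langle n-1\rangle]_n=Q_n/V_1Q_{n-1}\longrightarrow C_n/C_{n-1}.
\]

To prove injectivity, take $F\in Q_n$ with
$\varepsilon(F)\in C_{n-1}=\varepsilon(Q_{n-1})$. After subtracting an
element of $YQ_{n-1}$ we may assume that $\varepsilon(F)=0$. Then
$F=\sum X_iF_i$ with $F_i\in V_{n-1}$, and $\sum\varphi(F_i)z_i=0$.
Minimal generators of $I$ have initial forms of degree one, so
Lemma~\ref{regular} applies. By Remark~\ref{relations},
\[
\varphi(F_i)=\sum_jc_{ij}z_j
\]
for an alternating matrix $(c_{ij})$ over $A$. Passing to homogeneous
components, we may take $c_{ij}\in A_{n-2}$. As $n\geq2$, we have
$A_{n-2}=\varphi(V_{n-2})$, so $(c_{ij})$ lifts to an alternating
matrix $(P_{ij})$ with entries in $V_{n-2}$. Since
$\sum_{i,j}P_{ij}X_iX_j=0$,
\begin{equation}\label{identity}
F=\sum_iX_i\Bigl(F_i-\sum_jP_{ij}X_j\Bigr).
\end{equation}
Each bracket lies in $Q_{n-1}$. Thus $F\in V_1Q_{n-1}$, which proves
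\eqref{iso}.

Now let $J$ be a reduction with reduction number $r$. Then $r\geq1$,
because $y\notin J$. Since $I^n=JI^{n-1}+(y^n)$, we have $C_n=R$
exactly when $n\geq r+1$. So the module \eqref{iso} vanishes for
$n>r+1$. For $n=r+1$ it is $R/C_r\neq0$, and it is generated by any
$F\in Q_{r+1}$ with $\varepsilon(F)=1$. Such an $F$ has the required
shape, $Q=(F)+Q\langle r\rangle$, and $\rt(I)=r+1$.
\end{proof}

\begin{remark}
If $x_i^*$ is read as the class of $x_i$ in $I/I^2$, the same proof
gives \eqref{iso} over any commutative ring and for generators that
need not be minimal. The last assertion of the theorem then holds
provided that $y\notin J$.
\end{remark}

\begin{remark}
The proof also covers the variants in \cite[Remark~4.2]{mp} and
\cite[Theorem~A]{muinos}. With $J_i=(x_1,\ldots,x_i)$, these replace
the two regularity hypotheses by the equalities
\begin{equation}\label{colon}
(J_{i-1}I^{n-1}:x_i)\cap I^{n-1}=J_{i-1}I^{n-2}\qquad(1\leq i\leq s)
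\end{equation}
for $n\geq2$. Condition \eqref{colon} says that multiplication by
$z_i$ is injective on the component of degree $n-1$ of
$A/(z_1,\ldots,z_{i-1})$. The proof of Remark~\ref{relations} needs no
more than this when all $a_i$ lie in $A_{n-1}$. Hence \eqref{colon}
for a given $n\geq2$ implies \eqref{iso} for that $n$.
\end{remark}

\begin{discussion}
Passing between $\graded(I)$ and $R$ through $R[It,t^{-1}]$ is a
classical method going back to D.~Rees (see \cite[Section~4.5]{bh}).
W.~Heinzer, M.-K.~Kim and B.~Ulrich used this ring to compare the
relation types of $\rees(I)$ and $\graded(I)$
\cite[Discussion~2.2]{hku}. We claim no novelty for
Lemma~\ref{regular} taken alone. In positive degrees it amounts to the
equalities \eqref{colon}, obtained in \cite[Lemma~3.3]{mp}. The
injectivity of $u$ on $B$, derived above from Remark~\ref{relations},
encodes the Valabrega--Valla equalities
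$J_{i-1}\cap I^n=J_{i-1}I^{n-1}$ of \cite{vv}. The lemma is also close
to the way S.~Huckaba and T.~Marley \cite{hm} measure the depth of
$\graded(I)$ with a modified Koszul complex. The lifting in
\eqref{identity} is the standard computation that links equations to
first Koszul homology (compare \cite{planas}). What this note adds is
the observation that performing that computation in $A$, and on
$X_1,\ldots,X_s$ only, yields the whole theorem directly.
\end{discussion}

\section{Some examples}\label{examples}

Let $k$ be a field. The first example, taken from
\cite[Example~5.3]{mp}, shows that the hypothesis on $x_1,\ldots,x_s$
is needed.

\begin{example}
Let $R=k[x,y]_{(x,y)}/(xy,y^2)$, $I=\fm$, $s=1$ and $x_1=x$. The
hypothesis on $\graded(I)$ is empty, but the map in \eqref{iso} is not
injective for $n=2$.
\end{example}

\begin{proof}
The equation $X_1Y$ is killed by $\varepsilon$. It is not in $V_1Q_1$,
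since $Q_1\subseteq\fm V_1$.
\end{proof}

The second example shows that $s-1$ cannot be lowered to $s-2$ in the
hypothesis on $\graded(I)$, even when $R$ is Cohen--Macaulay, $I$ is
$\fm$-primary and $J$ is a reduction.

\begin{example}
Let $M$ be the free $k[x_1,x_2]$-module with basis $a,b,a',b',c$. Make
it a module over $S=k[x_1,x_2,y]/(y^3)$ by
\[
ya=a',\quad yb=b',\quad ya'=x_1c,\quad yb'=x_2c,\quad yc=0.
\]
Let $D$ be the ring $S\oplus M$ with $M^2=0$, graded so that
$x_1,x_2,y,a,b$ have degree $1$ and $a',b',c$ have degree $2$. Let $R$
be its localization at the homogeneous maximal ideal, and let
$I=(x_1,x_2,y)R$. Then $x_1,x_2$ is a regular sequence generating a
reduction of $I$, but the map in \eqref{iso} is not injective for
$n=3$.
\end{example}

\begin{proof}
The first two claims hold because $D$ is free over $k[x_1,x_2]$ and
$y^3=0$. The form $F=(aX_2-bX_1)Y^2$ lies in $Q_3$, and
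$\varepsilon(F)=0$. Put $L=(x_1,x_2,y,c)D$, so that
$R/LR=D/L=k\oplus ka\oplus kb$. The products of $1,a,b$ with the six
quadratic monomials in $x_1,x_2,y$ are linearly independent over $k$.
Therefore, in a homogeneous $D$-linear relation among these six
monomials, coefficients of degree $0$ vanish and coefficients of
degree $1$ lie in $S_1\subseteq L$. Coefficients of higher degree lie
in $L$ in any case. Localizing gives $Q_2\subseteq LV$. As
$F\notin LV$, we conclude that $F\notin V_1Q_2$.
\end{proof}

\end{document}
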